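\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\M}{\mathsf{M}}
\newcommand{\hr}{\mathsf{H}_{\mathbb{R}}}
\newcommand{\hc}{\mathsf{H}_{\mathbb{C}}}
\newcommand{\hu}{\mathsf{H}_U}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator{\dom}{Dom}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the fullness of $q$-Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that every $q$-Araki-Woods algebra over a real Hilbert space of dimension at least two is a full factor. It uses neither factoriality nor any previously known case of fullness, and it yields a spectral gap inequality for a single field operator and its adjoint.
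\end{abstract}

\maketitle

\section{Introduction}
\noindent
Call a bounded net $(x_i)$ in a von Neumann algebra $\M$ \emph{centralizing} if $\|\psi(\cdot\,x_i)-\psi(x_i\,\cdot)\|\to0$ for every $\psi\in\M_*$. Following Connes \cite{Con}, a factor is \emph{full} if every centralizing net differs from a bounded net of scalars by a net tending to $0$ $*$-strongly.

Hiai \cite{Hiai} attached a von Neumann algebra $\Gamma_q(\hr,U_t)$, with a faithful normal vacuum state $\varphi$, to a parameter $q\in(-1,1)$ and an orthogonal representation of $\R$ on a real Hilbert space $\hr$. The construction contains those of Bo\.zejko and Speicher \cite{BS} (trivial representation) and of Shlyakhtenko \cite{Shl} ($q=0$). Factoriality of these algebras was settled by Kumar, Skalski and Wasilewski \cite{KSW}, and fullness by Kumar and Wang \cite{KW}. We prove both at once, in the following form, where $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

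\begin{tw}\label{thm:main}
For every $q\in(-1,1)$ and every strongly continuous orthogonal representation $\{U_t\}_{t\in\R}$ on a real Hilbert space $\hr$ with $\dim\hr\geq2$, the algebra $\M_q=\Gamma_q(\hr,U_t)$ is a full factor. More precisely, there are $y\in\M_q$ and $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\|x-\varphi(x)\|_\varphi\leq\kappa\big(\|[y,x]\|_\varphi+\|[y^*,x]\|_\varphi\big),\qquad x\in\M_q.
\end{equation}
\end{tw}

The existing proof of fullness is assembled from three different arguments. The first treats finite-dimensional $\hr$ \cite{MS,KSW}. It constructs conjugate variables and then applies general theorems about them, such as those of Dabrowski \cite{Dab} and Nelson \cite{Nel}. The second, due to \'Sniady \cite{Sni} and Houdayer and Isono \cite{HI}, applies when there are many vectors of bounded spectral support. The third \cite{KW} covers the remaining case, in which the analytic generator has eigenvalues tending to $0$. It computes norm limits of Ces\`aro averages of products of Wick and creation operators, and inverts one of these limits when the eigenvalue is small enough. Commutator inequalities related to \eqref{eq:gap} occur in Isono's recent computation of the $\tau$-invariant \cite{Iso}, and in the work of Kumar, Lu and Wang \cite{KLW}, who derive one on the centralizer from conjugate variables.

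Our proof takes the limit first. If \eqref{eq:gap} always failed, an ultrapower of the Fock space would contain a unit vector $v$, with no vacuum component, on which the left and right field operators of a two-dimensional space agree exactly. One point of the spectrum of the generator suffices to produce this space. Only strong convergence on the fixed vector $v$ is then needed, so no averaging is required. We compare the left and right Wick products of the word $e_2^ne_1^n\xi^m$ on $v$, where $\xi$ is a generic real vector. This shows that $v$ is killed by all right annihilation operators, which quickly gives a contradiction. Because the field operator of $\xi$ is self-adjoint, the tail $\xi^m$ lets us use a scalar estimate for $q$-Hermite polynomials in place of the operator inversion in \cite{KW}. This is why no eigenvalue has to be small.

Several ingredients come from earlier work. Comparing left and right Wick products of long tensor powers is Ricard's method \cite{Ric}. The words $e_2^ne_1^n$, and the bound in Lemma \ref{lem:sum}, are due to Bikram, Mukherjee, Ricard and Wang \cite{BMRW}, and are also central to \cite{KW}. The operator $Q$ below is used in \cite{KW}, where it is credited to Z.~Yang. Lemma \ref{lem:wold} is a form of the Wold decomposition of J{\o}rgensen and Werner \cite{JW}. We prove all the lemmas we use. Apart from the construction of $\M_q$, only textbook facts on $q$-series are quoted.

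Section \ref{sec:prelim} fixes the notation. Section \ref{sec:tech} proves the statement about the vector $v$, and Section \ref{sec:main} deduces Theorem \ref{thm:main} from it.

\section{Preliminaries on $q$-Araki-Woods factors}\label{sec:prelim}

Inner products are linear in the second variable, and $0^0=1$. Let $\hc$ be the complexification of $\hr$, with conjugation $\xi\mapsto\bar\xi$. Write $U_t=A^{it}$ on $\hc$, with $A$ positive, self-adjoint and non-singular. The conjugation carries $A$ to $A^{-1}$. Let $\hu$ be the completion of $\hc$ for $\langle\xi,\eta\rangle_U=\langle2(1+A^{-1})^{-1}\xi,\eta\rangle$. Since $2(1+A)^{-1}=2(1+A^{-1})^{-1}A^{-1}$, we have
\begin{equation}\label{eq:bar}
\langle\bar\xi,\eta\rangle_U=\langle A^{-1}\bar\eta,\xi\rangle_U,\qquad\xi\in\hc,\ \eta\in\dom(A).
\end{equation}

For a Hilbert space $\mathsf H$, let $\cF_{\rm alg}(\mathsf H)$ be the span of the vacuum vector $\Omega$ and the \emph{words} $\xi_1\cdots\xi_n=\xi_1\otimes\cdots\otimes\xi_n$, $\xi_i\in\mathsf H$. The $q$-Fock space $\cF_q(\mathsf H)$ is its completion for the inner product in which $\|\Omega\|=1$, words of different lengths are orthogonal, and
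\[
\langle\xi_1\cdots\xi_n,\eta_1\cdots\eta_n\rangle=(1-q)^n\sum_{\pi\in S_n}q^{\operatorname{inv}(\pi)}\prod_{i=1}^n\langle\xi_i,\eta_{\pi(i)}\rangle.
\]
The factor $(1-q)^n$ is not customary. Up to unitary equivalence it multiplies all creation operators by $\sqrt{1-q}$, so it does not affect the algebra or the state defined below. By \cite{BS} this form is positive definite, and the creation operators $c(\xi)w=\xi\otimes w$ and $r(\xi)w=w\otimes\xi$ have norm at most a constant times $\|\xi\|$. The adjoint of $c(\xi)$ is given by $c^*(\xi)\Omega=0$ and
\[
c^*(\xi)\,\xi_1\cdots\xi_n=(1-q)\sum_{i=1}^nq^{i-1}\langle\xi,\xi_i\rangle\,\xi_1\cdots\widehat{\xi_i}\cdots\xi_n,
\]
and $r^*(\xi)$ is given by the same formula with $q^{n-i}$ in place of $q^{i-1}$. Let $Q$ be the self-adjoint operator that multiplies words of length $n$ by $q^n$. These formulas give
\begin{equation}\label{eq:rel}
\begin{gathered}
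c^*(\xi)c(\eta)-qc(\eta)c^*(\xi)=(1-q)\langle\xi,\eta\rangle=r^*(\xi)r(\eta)-qr(\eta)r^*(\xi),\\
[r(\xi),c(\eta)]=0,\qquad[r^*(\xi),c(\eta)]=(1-q)\langle\xi,\eta\rangle Q,\qquad Qc(\eta)=qc(\eta)Q.
\end{gathered}
\end{equation}

The algebra $\M_q=\Gamma_q(\hr,U_t)$ acts on $\cF_q(\hu)$ and is generated by the field operators
\[
W(\xi)=c(\xi)+c^*(\bar\xi),\qquad\xi\in\hc.
\]
The vector $\Omega$ is cyclic and separating for $\M_q$ \cite{Hiai}, and $\varphi=\langle\Omega,\cdot\,\Omega\rangle$. For $\eta\in\dom(A)$ put $W_r(\eta)=r(\eta)+r^*(A^{-1}\bar\eta)$. By \eqref{eq:bar} and \eqref{eq:rel}, $W_r(\eta)$ commutes with $\M_q$. As $W(\eta)\Omega=\eta=W_r(\eta)\Omega$, it follows that
\begin{equation}\label{eq:comm}
[W(\eta),x]\Omega=\big(W(\eta)-W_r(\eta)\big)x\Omega,\qquad x\in\M_q.
\end{equation}

Finally, set
\[
d_n=\prod_{j=1}^n(1-q^j),\qquad\qb nk=\frac{d_n}{d_kd_{n-k}},\qquad C_q=\prod_{j\geq1}\frac1{1-|q|^j}.
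\]
Then $\prod_{j\geq1}(1+|q|^j)\leq C_q$, so $C_q^{-1}\leq d_n\leq C_q$ and the $q$-binomial coefficients are uniformly bounded.

\section{Technical analysis}\label{sec:tech}

The aim of this section is Proposition \ref{prop:key}. We fix $s\in(0,1]$ and the space $\K=\C^2$ with orthonormal basis $e_1,e_2$. We also fix an \emph{arbitrary} Hilbert space $\cH$, linear maps $c,r\colon\K\to B(\cH)$ and a self-adjoint $Q\in B(\cH)$ satisfying \eqref{eq:rel}. Write $c_i=c(e_i)$ and $r_i=r(e_i)$. Define antilinear maps $S,F$ on $\K$ by
\[
Se_1=se_2,\qquad Se_2=s^{-1}e_1,\qquad Fe_1=s^{-1}e_2,\qquad Fe_2=se_1,
\]
and put
\[
L(\xi)=c(\xi)+c^*(S\xi),\qquad R(\xi)=r(\xi)+r^*(F\xi),\qquad\xi\in\K.
\]
Since $\langle S\xi,\eta\rangle=\langle F\eta,\xi\rangle$, every $L(\xi)$ commutes with every $R(\eta)$, by \eqref{eq:rel}.

Extend $L$ linearly to $\cF_{\rm alg}(\K)$ by $L(\Omega)=1$ and the Wick formula of \cite{BKS},
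\[
L(\xi_1\cdots\xi_n)=\sum_{J\subseteq\{1,\dots,n\}}q^{\iota(J)}\prod_{i\notin J}c(\xi_i)\prod_{j\in J}c^*(S\xi_j).
\]
Here both products are in increasing order, and $\iota(J)$ counts the pairs $j<i$ with $j\in J$, $i\notin J$. Define $R(\xi_1\cdots\xi_n)$ by the same formula, with $r,F$ in place of $c,S$, applied to the reversed word $\xi_n\cdots\xi_1$. The sum of $q^{\iota(J)}$ over the subsets of size $k$ is $\qb nk$. Hence, for a word made of blocks,
\begin{equation}\label{eq:block}
L(\xi_1^{n_1}\cdots\xi_p^{n_p})=\sum_{0\leq k_i\leq n_i}q^{\sum_{i<j}k_i(n_j-k_j)}\prod_{i=1}^p\qb{n_i}{k_i}\prod_{i=1}^pc(\xi_i)^{n_i-k_i}\prod_{i=1}^pc^*(S\xi_i)^{k_i}.
\end{equation}

\begin{lem}\label{lem:wick}
If $v\in\cH$ and $L(e_i)v=R(e_i)v$ for $i=1,2$, then $L(w)v=R(w)v$ for all $w\in\cF_{\rm alg}(\K)$.
\end{lem}
\begin{proof}
Let $L_0(\xi),R_0(\xi)$ denote the operators $L(\xi),R(\xi)$ in the case $\cH=\cF_q(\K)$. Then
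\begin{equation}\label{eq:rec}
L(\xi)L(w)=L(L_0(\xi)w),\qquad R(\xi)R(w)=R(R_0(\xi)w).
\end{equation}
Indeed, for $w=\xi_1\cdots\xi_n$, move $c^*(S\xi)$ through the creation operators of $L(w)$ using \eqref{eq:rel}. The terms without a contraction add up with $c(\xi)L(w)$ to $L(\xi\otimes w)$. The contractions with $\xi_i$ add up to $(1-q)q^{i-1}\langle S\xi,\xi_i\rangle L(\xi_1\cdots\widehat{\xi_i}\cdots\xi_n)$, because each earlier letter contributes one factor $q$, from \eqref{eq:rel} if it is created and from $\iota(J)$ otherwise. The identity for $R$ follows by reversing words.

The vectors $w=L_0(\xi_1)\cdots L_0(\xi_n)\Omega=R_0(\xi_n)\cdots R_0(\xi_1)\Omega$, $n\geq0$, span $\cF_{\rm alg}(\K)$. For these, \eqref{eq:rec} and the commutation of left with right operators give
\[
L(w)v=L(\xi_1)\cdots L(\xi_n)v=R(\xi_n)\cdots R(\xi_1)v=R(w)v.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:wold}
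The following statements hold for $c$, and likewise for $r$.
\begin{enumerate}
\item For every unit vector $\xi\in\K$ and $n\geq0$, $\ C_q^{-1}\leq c^*(\xi)^nc(\xi)^n\leq C_q$.
\item If $\xi$ is a unit vector and $f\perp\xi$, then $c^*(f)c^*(\xi)^n\to0$ strongly.
\item Given $v\in\cH$, we have $c^*(\xi)^nv\to0$ for all unit vectors $\xi$ outside countably many complex lines.
\end{enumerate}
\end{lem}
\begin{proof}
Write $T=c(\xi)$. For $f\in\K$ put
\[
E_f=c^*(f)T-\langle f,\xi\rangle=q\big(Tc^*(f)-\langle f,\xi\rangle\big).
\]
The two expressions show that $E_fT=qTE_f$. The nonzero spectra of $TT^*$ and $T^*T$ coincide, so $\|E_\xi\|\leq|q|\max(1,\|E_\xi\|)$, and therefore $\|E_\xi\|\leq|q|$. By induction $T^{*n}T^n=\prod_{j=0}^{n-1}(1+q^jE_\xi)$, which gives (1).

By (1), the space $\cH_\xi=\bigcap_nT^n\cH$ is closed and $T\cH_\xi=\cH_\xi$. Its orthogonal complement is the closure of $\bigcup_n\ker T^{*n}$, and there $T^{*n}\to0$ strongly, again by (1). If $u\in\cH_\xi$, then $u=T^nu_n$ with $(u_n)$ bounded, so $E_fu=q^nT^nE_fu_n\to0$. Thus
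\begin{equation}\label{eq:unitary}
c^*(f)Tu=\langle f,\xi\rangle u,\qquad u\in\cH_\xi,\ f\in\K.
\end{equation}
Hence $T$ restricts to a unitary of $\cH_\xi$ with inverse $T^*$, and $c^*(f)\cH_\xi=0$ for $f\perp\xi$. This proves (2).

Let $\xi,\eta$ be non-proportional unit vectors, and let $\alpha$ be the supremum of $|\langle u',u\rangle|$ over the unit balls of $\cH_\eta$ and $\cH_\xi$. By \eqref{eq:unitary}, $\langle c(\eta)u',c(\xi)u\rangle=\langle\eta,\xi\rangle\langle u',u\rangle$. Taking suprema gives $\alpha=|\langle\eta,\xi\rangle|\alpha$, so $\cH_\eta\perp\cH_\xi$. By Bessel's inequality, $v\perp\cH_\xi$ for $\xi$ outside countably many lines, and (3) follows.
\end{proof}

\begin{lem}\label{lem:hermite}
Let $\xi\in\K$ be a unit vector with $S\xi=\xi$. If $u\in\cH$ and $L(\xi^m)u\to0$, then $u=0$.
\end{lem}
\begin{proof}
By \eqref{eq:rec}, $L(\xi^m)=H_m(L(\xi))$, where $H_0=1$, $H_1=t$ and $H_{m+1}=tH_m-(1-q^m)H_{m-1}$. These are the $q$-Hermite polynomials, and $H_m(z+z^{-1})=\sum_{k=0}^m\qb mkz^{m-2k}$. (This classical formula is \eqref{eq:block} with the scalars $z,z^{-1}$ in place of $c(\xi),c^*(\xi)$; they obey the same commutation relation.) Write a real number $t$ as $z+z^{-1}$ with $z\in\C$, $|z|\geq1$. Pascal's rule $\qb{m+1}k-\qb m{k-1}=q^k\qb mk$ gives
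\[
H_{m+1}(t)-z^{-1}H_m(t)=z^{m+1}\sum_{k=0}^m\qb mk(qz^{-2})^k.
\]
As $m\to\infty$, the last sum converges uniformly on $|z|\geq1$ to
\[
\sum_{k\geq0}\frac{(qz^{-2})^k}{d_k}=\prod_{j\geq1}\frac1{1-q^jz^{-2}},
\]
by dominated convergence and Euler's identity \cite[\S1.3]{GR}. The product has modulus at least $C_q^{-1}$. So for large $m$ we have $|H_m|+|H_{m+1}|\geq(2C_q)^{-1}$ on $\R$. Since $L(\xi)$ is self-adjoint, this yields $\|L(\xi^m)u\|^2+\|L(\xi^{m+1})u\|^2\geq\|u\|^2/(8C_q^2)$.
\end{proof}

\begin{lem}\label{lem:sum}
If $s<1$, the sums $\sum_{j,k=0}^n|q|^{j(n-k)}s^{k-j}$ are bounded in $n$.
\end{lem}
\begin{proof}
With $i=n-k$, the general term is $|q|^{ij}s^{n-i-j}$. The terms with $ij=0$ contribute at most $2/(1-s)$. Let $\rho=\max(|q|,s)<1$, let $n$ be so large that $|q|^n\leq s$, and let $i,j\geq1$. If $i+j\leq n$, the term is at most $\rho^{n-1}$, because $ij\geq i+j-1$. If $t=i+j-n\geq1$, then $ij=nt+(n-i)(n-j)\geq nt$, and the term is at most $(|q|^n/s)^t\leq|q|^n/s$. So the whole sum is at most $2/(1-s)+n^2\rho^n/s$.
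\end{proof}

\begin{prop}\label{prop:key}
If $v\in\cH$ and $L(e_i)v=R(e_i)v$ for $i=1,2$, then $Qv=v$.
\end{prop}
\begin{proof}
Assume $\|v\|=1$. The letter $C$ denotes constants depending only on $q$ and $s$. The unit vectors $(1+s^2)^{-1/2}(ze_1+s\bar ze_2)$, $|z|=1$, are fixed by $S$ and lie on uncountably many lines. By Lemma \ref{lem:wold}(3), two non-proportional ones satisfy $c^*(\xi)^lv\to0$ as $l\to\infty$. Let $\xi$ be either of them, let $f\perp\xi$ be a unit vector, and put $v_m=L(\xi^m)v$. We claim that
\begin{equation}\label{eq:claim}
r^*(f)v_m\to0.
\end{equation}

The claim implies the proposition. Indeed, $r^*(f)$ commutes with $c(\xi)$ and $c^*(\xi)$, so $L(\xi^m)r^*(f)v\to0$, and $r^*(f)v=0$ by Lemma \ref{lem:hermite}. The two vectors $f$ span $\K$, so $r^*(\eta)v=0$ for every $\eta\in\K$. Then \eqref{eq:rel} gives
\[
(1-q)Qv=r_1^*L(e_1)v=r_1^*R(e_1)v=r_1^*r_1v=(1-q)v.
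\]

It remains to prove \eqref{eq:claim}. If $s=1$, then $F\xi=S\xi=\xi$. By Lemmas \ref{lem:wick} and \ref{lem:wold},
\[
r^*(f)v_m=r^*(f)R(\xi^m)v=\sum_{l=0}^m\qb mlq^{m-l}r(\xi)^{m-l}r^*(f)r^*(\xi)^lv\longrightarrow0,
\]
since the convolution of a null sequence with $(|q|^l)_l$ is a null sequence.

Now let $s<1$. For the same reason,
\[
\varepsilon_m:=\sum_{l=0}^m|q|^{m-l}\|c^*(\xi)^lv\|\longrightarrow0.
\]
Consider the word $w=e_2^ne_1^n\xi^m$, and put $a_{jk}=\qb nj\qb nkq^{j(n-k)}s^{k-j}$. Lemma \ref{lem:sum} gives $\sum_{j,k}|a_{jk}|\leq C$. By \eqref{eq:block} and its version for $R$,
\begin{align*}
L(w)&=\sum_{j,k,l}a_{jk}\qb mlq^{(j+k)(m-l)}\,c_2^{n-j}c_1^{n-k}c(\xi)^{m-l}\,c_1^{*j}c_2^{*k}c^*(\xi)^l,\\
R(w)&=\sum_{j,k,l}a_{jk}\qb mlq^{l(2n-j-k)}\,r(\xi)^{m-l}r_1^{n-j}r_2^{n-k}\,r^*(F\xi)^lr_2^{*j}r_1^{*k},
\end{align*}
where $0\leq j,k\leq n$ and $0\leq l\leq m$. We estimate the powers in these sums by Lemma \ref{lem:wold}(1). In $L(w)$, the terms with $j=k=0$ add up to $c_2^nc_1^nL(\xi^m)$, and every other term carries a factor $q^{m-l}$. Hence
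\begin{equation}\label{eq:left}
\|L(w)v-c_2^nc_1^nv_m\|\leq C\varepsilon_m\qquad\text{for all }n.
\end{equation}
In $R(w)$, the terms with $l=0$ add up to $r(\xi)^mR(e_2^ne_1^n)$, where $\|R(e_2^ne_1^n)\|\leq C$, and every other term carries a factor $q^{2n-j-k}$. Hence, with a constant $B_m$ independent of $n$,
\begin{equation}\label{eq:right}
\|R(w)v-r(\xi)^mR(e_2^ne_1^n)v\|\leq B_m\max_{0\leq j,k\leq n}|q|^{2n-j-k}\|r_2^{*j}r_1^{*k}v\|.
\end{equation}
The maximum tends to $0$ as $n\to\infty$. Indeed, if $j=0$ or $k\leq n/2$, the expression is at most $C|q|^{n/2}$. Otherwise it is at most $C\|r_2^*r_1^{*k}v\|$ with $k>n/2$, and Lemma \ref{lem:wold}(2) applies.

Since $L(w)v=R(w)v$, we conclude from \eqref{eq:left} and \eqref{eq:right} that
\[
\limsup_{n\to\infty}\|c_2^nc_1^nv_m-r(\xi)^mR(e_2^ne_1^n)v\|\leq C\varepsilon_m.
\]
Apply $r^*(f)$. We have $r^*(f)r(\xi)^m=q^mr(\xi)^mr^*(f)$ and $|q|^m\leq\varepsilon_m$, so
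\[
\limsup_{n\to\infty}\|r^*(f)c_2^nc_1^nv_m\|\leq C\varepsilon_m.
\]
By \eqref{eq:rel}, $[r^*(f),c_i^n]=(1-q^n)\langle f,e_i\rangle c_i^{n-1}Q$ and $Qc_1^n=q^nc_1^nQ$. Therefore
\[
\big\|[r^*(f),c_2^nc_1^n]v_m\big\|\leq C\|Qv_m\|=C\Big\|\sum_{l=0}^m\qb mlq^{m-l}c(\xi)^{m-l}Qc^*(\xi)^lv\Big\|\leq C\varepsilon_m,
\]
where $\|Q\|$ causes no harm: it is a fixed number, which we absorb into $C$. Finally, $c_2^nc_1^n$ is bounded below by $C_q^{-1}$, by Lemma \ref{lem:wold}(1). Thus $\|r^*(f)v_m\|\leq C\varepsilon_m$, which proves \eqref{eq:claim}.
\end{proof}

\section{Main result}\label{sec:main}

We return to the algebra $\M_q$ acting on $\cF_q(\hu)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find $s\in(0,1]$ and pairs $e_{1,n},e_{2,n}\in\dom(A)$, orthonormal in $\hu$, such that in $\hu$
\begin{equation}\label{eq:pairs}
\overline{e_{1,n}}=s_ne_{2,n}\ \text{ with }0<s_n\to s,\qquad A^{-1}e_{1,n}-s^2e_{1,n}\to0,\qquad A^{-1}e_{2,n}-s^{-2}e_{2,n}\to0.
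\end{equation}
If $A=1$, take $s=1$ and the constant pair $(f_1\pm if_2)/\sqrt2$, with $f_1,f_2\in\hr$ orthonormal. Otherwise, since the conjugation carries $A$ to $A^{-1}$, the spectrum of $A$ contains a point $s^{-2}>1$. Take compact neighbourhoods $I_n\subset(1,\infty)$ shrinking to this point, and $e_{1,n}$ in the spectral subspace of $A$ for $I_n$ with $\|e_{1,n}\|_U=1$. Then $\overline{e_{1,n}}$ lies in the spectral subspace for $I_n^{-1}\subset(0,1)$, so it is orthogonal to $e_{1,n}$ in $\hu$. By \eqref{eq:bar}, $s_n^2:=\|\overline{e_{1,n}}\|_U^2=\langle A^{-1}e_{1,n},e_{1,n}\rangle_U\to s^2$. Setting $e_{2,n}=\overline{e_{1,n}}/s_n$ gives \eqref{eq:pairs}.

We show that \eqref{eq:gap} holds for some $y=W(e_{1,n})$ and some $\kappa$. Suppose not. As $W(e_{1,n})^*=s_nW(e_{2,n})$, there are $x_n\in\M_q$ with
\[
\varphi(x_n)=0,\qquad\|x_n\Omega\|=1,\qquad\|[W(e_{i,n}),x_n]\Omega\|\leq1/n\quad(i=1,2).
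\]
Let $\cH$ be the Hilbert space ultrapower of $\cF_q(\hu)$ along a free ultrafilter on $\mathbb N$. The bounded sequences $(c(e_{i,n}))_n$, $(r(e_{i,n}))_n$ and $(Q)_n$ define operators $c_i$, $r_i$ and $Q$ on $\cH$. They satisfy \eqref{eq:rel}, so we are in the setting of Section \ref{sec:tech}. By \eqref{eq:pairs}, the sequences $(W(e_{i,n}))_n$ and $(W_r(e_{i,n}))_n$ define the operators $L(e_i)$ and $R(e_i)$. By \eqref{eq:comm}, the unit vector $v=(x_n\Omega)_n$ satisfies $L(e_i)v=R(e_i)v$. Proposition \ref{prop:key} gives $Qv=v$. But $x_n\Omega\perp\Omega$, so $\|Qv\|\leq|q|<1$. This contradiction proves \eqref{eq:gap}.

By \eqref{eq:gap}, the center of $\M_q$ is trivial. Let $(x_i)$ be a centralizing net. Put $z_i=[x_i,y]$ and $\psi=\varphi(\cdot\,y)$. Since $(z_i)$ is bounded,
\[
\|z_i\|_\varphi^2=\big(\psi(z_i^*x_i)-\psi(x_iz_i^*)\big)+\big(\varphi(x_iz_i^*y)-\varphi(z_i^*yx_i)\big)\longrightarrow0.
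\]
The same holds with $y^*$ in place of $y$, so $(x_i-\varphi(x_i))\Omega\to0$ by \eqref{eq:gap}. This also applies to the centralizing net $(x_i^*)$. The nets are bounded and $\Omega$ is separating, so $x_i-\varphi(x_i)\to0$ $*$-strongly. Hence $\M_q$ is full.
\end{proof}

\end{document}
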